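\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
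\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\NS}{NS}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title[Stability conditions on Kleinian orbisurfaces]{A direct construction of
stability conditions on projective Kleinian orbisurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lim and Rota which constructs Bridgeland
stability conditions on the canonical stack of a projective surface with an ADE
singularity. The Harder--Narasimhan property and the support property both
follow, for all real parameters at once, from one inequality of
Bogomolov--Gieseker type. A summation by parts takes the place of wall-crossing,
and neither the McKay equivalence nor the deformation theorem is needed. We also
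show that in types $A_n$, $n\geq 7$, and $D_n$, $n\geq 8$, the original statement
is false as printed, and that it becomes true once a sign in its hypotheses is
corrected.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Bridgeland stability}
The first stability conditions \cite{Bri07} on projective surfaces were obtained
in \cite{Bri08} and \cite{AB13} by tilting the category of coherent sheaves at a
given slope. The usual verification of the axioms, for which we refer to
\cite{BMS16} and \cite[Sec.~6]{MS17}, has three stages. For rational parameters
the tilted heart is shown to be Noetherian, which gives Harder--Narasimhan
filtrations. The support property is then proved by induction, crossing walls
towards the large volume limit. Irrational parameters are reached last, by the
deformation theorem and an identification of the deformed heart.

Lim and Rota \cite{LR} carry out these stages on the canonical stack of a surface
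with a Kleinian singularity. To control the extra classes supported at the stacky
point, they use the derived McKay correspondence, a description of quotients of
clusters by roots, and an eigenvalue estimate for each Cartan matrix. The purpose
of this note is to prove their theorem without these tools, and to replace the
three stages by two direct arguments.

\subsection*{Notation and conventions}
The ground field is $\C$. We fix a projective surface $S$ with exactly one
singular point, which is Kleinian, and let $\pi\colon\sS\to S$ be its canonical
stack. The stacky point is $p$, its stabilizer is $G\subset\SL_2$, and
$\iota\colon BG\to\sS$ is the residual gerbe. The group $G$ has order $N$ and
irreducible representations $\rho_0,\dots,\rho_M$ of dimensions $d_0,\dots,d_M$,
with $\rho_0$ trivial. Virtual representations are identified with their
characters. Sheaves are coherent, $\hom$ means $\dim\Hom$, and HN stands for
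Harder--Narasimhan. All references to \cite{LR} are to the arXiv version.

\subsection*{Summary of results}
Let $H$ be a real ample class on $S$. For $E\in D^b(\sS)$ write
$a(E)\coloneqq[\dL\iota^*E]=\sum_ia_i\rho_i$ and
$\ch_{orb}(E)\coloneqq(\ch(E),a_0,\dots,a_M)$. Put
\begin{equation}\label{eq_delta}
  \delta(E)\coloneqq\sum_ia_iT_i,\qquad
  T_i\coloneqq\frac1N\sum_{g\neq1}\frac{\rho_i(g)}{2-\Tr g},\qquad
  D\coloneqq T_0,\qquad \tau\coloneqq\min_i\frac{T_i}{d_i}.
\end{equation}
The central charge of \cite{LR} is
\[
  Z_{w,\gamma}(E)=-\ch_2(E)+w\ch_0(E)+\gamma\,\delta(E)+iH\cdot\ch_1(E),
\]
and $\Coh^b(\sS)$ is the tilt of $\Coh(\sS)$ at the value $b$ of the slope
$\mu=H\cdot\ch_1/\ch_0$.

\begin{thm}\label{thm_main}
Let $0<\gamma<\frac1{N-1}$, and let $w\in\C$ satisfy
\begin{equation}\label{eq_hyp}
  \re w>\frac{(\im w)^2}{2H^2}-\gamma\tau .
\end{equation}
Then $(Z_{w,\gamma},\Coh^{-\im w}(\sS))$ is a stability condition on $D^b(\sS)$,
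with the support property with respect to $\ch_{orb}$.
\end{thm}

The proof is organized around one quadratic form,
\[
  Q=\ch_0\cdot\re Z+C(\im Z)^2-\eps\norm{(\ch_0,\ch_1,a)}^2 ,
\]
where $Z=Z_{w,\gamma}$, $\eps$ is small and $C$ is large. In
Section~\ref{sec_BG} we check that $Q\geq0$ on slope semistable sheaves and on two
related kinds of objects. It follows that the charges of the subobjects of a
given object meet each left half-plane in a finite set, and this gives HN
filtrations (Section~\ref{sec_pre}). In Section~\ref{sec_support} we filter a
$Z$-semistable object $E$ by objects $E_j$ of those three kinds, ordered by slope.
A summation by parts then gives
\[
  \frac{Q(E)}{\im Z(E)}\ \geq\ \sum_j\frac{Q(E_j)}{\im Z(E_j)}\ \geq\ 0,
\]
which yields the support property.

In \cite[Thm.~1.1]{LR} the conclusion of Theorem~\ref{thm_main} is stated, for the
same $\gamma$, under the two hypotheses
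\begin{enumerate}[(i)]
  \item $\re w>-\frac{(\im w)^2}{H^2}+(2+\gamma)D-(1+\gamma)^2$;
  \item $\re w>\frac{(\im w)^2}{2H^2}-\gamma\left(D-\frac{N-1}N\right)>0$.
\end{enumerate}
That statement cannot be proved for every $G$, because the first term of (i) has
the wrong sign. The Hodge index bound which produces this term in
\cite[Lemma~4.14]{LR} contributes $+\frac{(\im w)^2}{2H^2}$, so we also consider
\begin{enumerate}
  \item[(i$'$)] $\re w>\frac{(\im w)^2}{2H^2}+(2+\gamma)D-(1+\gamma)^2$.
\end{enumerate}
Simply reversing the sign in (i) gives a condition which implies (i$'$). In
Section~\ref{sec_comparison} we prove:

\begin{thm}\label{thm_comparison}
Let $0<\gamma<\frac1{N-1}$.
\begin{enumerate}[(a)]
  \item In types $A_n$ with $n\leq6$, $D_n$ with $n\leq7$, $E_6$, $E_7$ and
  $E_8$, condition \textup{(ii)} implies \eqref{eq_hyp}.
  \item In all other types, condition \textup{(i$'$)} implies \eqref{eq_hyp}.
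  \item In each of these other types there are a surface $S$, an ample divisor
  $H$, and a number $w$ satisfying \textup{(i)} and \textup{(ii)}, such that
  $Z_{w,\gamma}$ vanishes on a non-zero object of $\Coh^{-\im w}(\sS)$.
\end{enumerate}
\end{thm}

Thus Theorem~\ref{thm_main} contains the theorem of Lim and Rota as printed for
every group $G$ for which it is true, and contains it with the sign corrected for
all $G$. The ADE classification is used only in this comparison.

\begin{remark}
The heart and the central charge are those of \cite{LR}. Related stability
conditions are constructed on resolutions in \cite{TX}, \cite{Chou}, \cite{Vil},
on root stacks in \cite{LS}, and on normal surfaces in \cite{Lan}; the last of
these also reduces its Bogomolov inequality to reflexive sheaves, and then
follows \cite{MS17}. For tilt-stability on schemes, Liu and Mao
\cite[Sec.~6.4]{LM}, following \cite[Sec.~4]{BM11}, already prove the support
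property for all real tilting slopes simultaneously. Cheng \cite{Che} derives the
full support property on projective schemes from a mass-Hom bound.

Several of our ingredients are familiar. The three kinds of objects in
Section~\ref{sec_BG} are essentially those which occur at the large volume limit
\cite[Lemma~6.18]{MS17}. Our estimate at the stacky point amounts to the
non-negativity of the dimension of a non-empty Nakajima quiver variety
\cite{Nak}. Deducing HN filtrations from the finiteness of a set of charges of
subobjects is the polygon method of \cite{Bay}. The summation by parts is a form
of Chebyshev's sum inequality. Its closest precedent known to us is the estimate
on partial sums of slope HN factors which M\"akel\"a \cite{Mak} uses to study
destabilizing subobjects of line bundles. We have not seen it used to prove the
support property.
\end{remark}

\section{Preliminaries}

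\subsection{Characteristic classes and slope stability}
Chern characters and degrees on $\sS$ are taken in the sense of \cite{Vis}. The
$N$-th power of a line bundle on $\sS$ descends to $S$. Hence the numerical
classes $\ch_1(E)$ lie in a lattice in $\NS(S)_\R$, where the Hodge index theorem
holds. Torsion-free sheaves have HN filtrations for $\mu$, by the argument used on
schemes \cite[Sec.~1.6]{HL}. We need the classical Bogomolov--Gieseker inequality,
which does not involve $a(E)$.

\begin{thm}[{\cite[Prop.~4.2.4]{Lie}}]\label{thm_BG}
A torsion-free $\mu$-semistable sheaf $F$ on $\sS$ satisfies
$\Delta(F)\coloneqq\ch_1(F)^2-2\ch_0(F)\ch_2(F)\geq0$.
\end{thm}

\begin{remark}
These two facts are usually stated for an ample divisor $H$. They extend to real
ample classes by a standard argument (compare \cite{GKP}). Choose a basis
$L_1,\dots,L_k$ of $\NS(S)_\R$ consisting of ample divisors, whose open positive
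cone contains a compact neighborhood $U$ of $H$. As $F'$ runs over the subsheaves
of a torsion-free sheaf $F$, each $L_j\cdot\ch_1(F')$ is bounded above. So, given
$c$, only finitely many classes $\ch_1(F')$ have degree at least $c$ against some
element of $U$. Therefore the maximal slope of a subsheaf is attained, which gives
HN filtrations. Moreover a $\mu_H$-stable sheaf is stable for nearby rational
classes, and so has $\Delta\geq0$. A semistable $F$ is filtered by stable sheaves
$F_j$ of the same slope, and $\Delta(F)/\rk F\geq\sum_j\Delta(F_j)/\rk F_j$ by the
Hodge index theorem.
\end{remark}

\subsection{The To\"en--Hirzebruch--Riemann--Roch theorem}
On $\sS$, To\"en's formula \cite{Toe} reads
\begin{equation}\label{eq_RR}
  \chi(E)=\ch_2(E)-\tfrac12K_\sS\cdot\ch_1(E)+(\chi(\sO_\sS)-D)\ch_0(E)+\delta(E).
\end{equation}
In particular $\ch_2$ has bounded denominators, so the image $\Lambda$ of
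$\ch_{orb}$ is discrete. On virtual characters we use the norm
$\norm{a}^2=\sum_ia_i^2=\frac1N\sum_g\abs{a(g)}^2$. If $V$ is a vector bundle,
then $a_i\geq0$ and $\sum_ia_id_i=\rk V$, so
\begin{equation}\label{eq_bundle}
  \delta(V)\geq\tau\rk V,\qquad \norm{a(V)}\leq\rk V.
\end{equation}

Let $T$ be a sheaf of finite length, and put $\ell(T)\coloneqq\ch_2(T)$. Since
$G\subset\SL_2$ we have $T\otimes\omega_\sS\simeq T$, and Serre duality gives
$\Ext^2(T,F)\simeq\Hom(F,T)^*$ for every sheaf $F$.

\begin{lemma}\label{lem_points}
Let $T\neq0$ be a sheaf of finite length and $V$ a vector bundle. Then
\begin{enumerate}[(a)]
  \item $\ell(T)>0$, $\ \delta(T)\leq(N-1)\ell(T)$, and
  $\norm{a(T)}\leq4N\ell(T)$;
  \item $\hom(V,T)\leq N\rk(V)\,\ell(T)$;
  \item $\norm{a(T)}^2\leq4\chi(T,T)\leq8\hom(T,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sheaf supported away from $p$, the number $\ell(T)$ is the length, while
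$a(T)$ and $\chi(T,T)$ vanish. So we may assume that $T$ is supported at $p$. It
is then a finite-dimensional $G$-equivariant $\C[[x,y]]$-module; let $t$ be its
character. The Koszul resolutions of its composition factors give
\[
  a(T)(g)=(2-\Tr g)\,t(g).
\]
Hence $\delta(T)=\frac1N\sum_{g\neq1}t(g)$. Since $\chi(T)=\frac1N\sum_gt(g)$,
formula \eqref{eq_RR} gives $\ell(T)=t(1)/N$. Part (a) now follows from
$\abs{t(g)}\leq t(1)$ and $0\leq2-\Tr g\leq4$. Part (b) holds because $\Hom(V,T)$
is the invariant part of a space of dimension $\rk(V)\,t(1)$. By adjunction
$\chi(T,\iota_*\rho_i)=a_i(T)$, so
\[
  \chi(T,T)=\frac1N\sum_g(2-\Tr g)\abs{t(g)}^2\geq\tfrac14\norm{a(T)}^2 .
\]
Finally, $\chi(T,T)\leq2\hom(T,T)$ by Serre duality.
\end{proof}

\section{A Bogomolov--Gieseker-type inequality}\label{sec_BG}

Until the end of Section~\ref{sec_stab}, fix $\gamma$ and $w$ as in
Theorem~\ref{thm_main}. We abbreviate
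\[
  b\coloneqq-\im w,\quad Z\coloneqq Z_{w,\gamma},\quad r\coloneqq\ch_0,\quad
  R\coloneqq\re Z,\quad I\coloneqq\im Z=H\cdot\ch_1-br .
\]
Let $u\coloneqq(r,\ch_1,a)$ be the orbifold Chern character with $\ch_2$ omitted.
Fix a Euclidean norm on $\NS(S)_\R$ and set
$\norm u^2=r^2+\norm{\ch_1}^2+\norm a^2$. Note that $\ch_{orb}$ is a linear
function of the pair $(u,R)$. With $\kappa\coloneqq1-\gamma(N-1)>0$,
Lemma~\ref{lem_points}(a) gives
\begin{equation}\label{eq_points}
  -R(T)\geq\kappa\,\ell(T)\qquad\text{for every sheaf $T$ of finite length.}
\end{equation}

\begin{definition}
An object $E\in D^b(\sS)$ is \emph{elementary} if it is of one of these kinds:
\begin{enumerate}[(E1)]
  \item a non-zero torsion-free $\mu$-semistable sheaf;
  \item a pure sheaf of dimension one;
  \item a complex in degrees $-1$ and $0$ such that $H^{-1}(E)$ is of kind (E1),
  $H^0(E)$ has finite length, and $\Hom(T',E)=0$ for all sheaves $T'$ of finite
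  length.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm_elementary}
There are constants $\eps,C>0$ such that the quadratic form
\[
  Q\coloneqq rR+CI^2-\eps\norm u^2
\]
is non-negative on all elementary objects.
\end{thm}

\begin{proof}
We treat (E1) and (E3) together. In both cases we claim that
\begin{equation}\label{eq_VT}
  \pm[E]=[V]-[T],\qquad \hom(T,T)\leq\hom(V,T),
\end{equation}
for a $\mu$-semistable vector bundle $V$ and a sheaf $T$ of finite length. For
(E1), take $V=E^{\vee\vee}$ and its quotient $T=V/E$. For (E3), take
$V=H^{-1}(E)$ and $T=H^0(E)$. If $T'$ has finite length, the triangle
$V[1]\to E\to T$ shows that $\Ext^1(T',V)=0$ and that $\Hom(T',T)$ embeds in
$\Ext^2(T',V)\simeq\Hom(V,T')^*$. The choice $T'=V^{\vee\vee}/V$ shows that $V$ is
reflexive, hence locally free, and the choice $T'=T$ gives \eqref{eq_VT}.

Put $n=\rk V=\abs{r(E)}$. By \eqref{eq_bundle}, \eqref{eq_VT} and
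Lemma~\ref{lem_points}(b),(c),
\begin{equation}\label{eq_a}
  \norm{a(E)}^2\leq2\norm{a(V)}^2+2\norm{a(T)}^2\leq2n^2+16Nn\,\ell(T).
\end{equation}
By Theorem~\ref{thm_BG} for $V$, together with \eqref{eq_bundle} and
\eqref{eq_points},
\[
  r(E)R(E)=nR(V)-nR(T)\geq q(E)+\kappa n\,\ell(T),\qquad
  q\coloneqq(\re w+\gamma\tau)r^2-\tfrac12\ch_1^2 .
\]
Regard $q$ as a quadratic form in $(r,\ch_1)$. On the hyperplane $I=0$ we have
$\ch_1=\frac{br}{H^2}H+\xi$ with $H\cdot\xi=0$, and there
\[
  q=\Big(\re w+\gamma\tau-\frac{b^2}{2H^2}\Big)r^2-\tfrac12\xi^2 .
\]
This is positive definite by \eqref{eq_hyp} and the Hodge index theorem. So for
large $C$ the form $q+CI^2$ is positive definite, say at least
$\eta(r^2+\norm{\ch_1}^2)$ with $\eta>0$. Thus
\[
  r(E)R(E)+CI(E)^2\geq\eta\big(n^2+\norm{\ch_1(E)}^2\big)+\kappa n\,\ell(T).
\]
By \eqref{eq_a}, we get $Q(E)\geq0$ with $\eps=\min\{\eta/3,\ \kappa/(16N)\}$.

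For (E2) we have $r=0$, and we may still enlarge $C$. So it is enough to bound
$\norm{u(E)}$ by a fixed multiple of $I(E)=H\cdot\ch_1(E)$. For $\ch_1(E)$ this
holds because the class is effective and all classes near $H$ are ample. For
$a(E)$, let $e=\dim\iota^*E$. A pure sheaf of dimension one has local projective
dimension at most one, and rank zero. So $\dL_2\iota^*E=0$ and
$\dim\dL_1\iota^*E=e$, whence $\norm{a(E)}\leq2e$. Fix a very ample divisor $L$ on
$S$, and choose a section of $\sO(L)$ which vanishes at $p$ but on no component of
the support of $E$. It defines an injection $E(-L)\to E$, whose cokernel $T$ has
finite length and surjects onto $\iota_*\iota^*E$. Therefore
$e\leq N\ell(T)=N\,L\cdot\ch_1(E)$, which is bounded as required.
\end{proof}

We fix $\eps$, $C$ and $Q$ from now on. Let $\sT$ be the category of sheaves whose
torsion-free quotient has all HN slopes $>b$, and let $\sF$ be the category of
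torsion-free sheaves with all HN slopes $\leq b$.

\begin{corollary}\label{cor_sheaves}
If $F$ is torsion-free and lies in $\sT$ or in $\sF$, then
\[
  \eps\norm{u(F)}\leq R(F)+CI(F)^2 .
\]
\end{corollary}

\begin{proof}
If $F$ is $\mu$-semistable, divide $Q(F)\geq0$ by $r(F)$ and use
$1\leq r(F)\leq\norm{u(F)}$. In general, add these inequalities over the HN
factors $F_j$. The numbers $I(F_j)$ are all positive or all non-positive, so
$\sum_jI(F_j)^2\leq I(F)^2$.
\end{proof}

\begin{remark}
Although we do not need it, \eqref{eq_VT} also gives the inequality
$\Delta(\Phi E)\geq0$ of \cite[Thm.~1.2]{LR} for $E$ of kind (E1), where $\Phi$ is
the McKay equivalence. Riemann--Roch on the minimal resolution shows that
$\Delta(\Phi E)=n^2\chi(\sO_\sS)-\chi(E,E)$. Now
\[
  \chi(E,E)=\chi(V,V)-2\hom(V,T)+\chi(T,T)\leq\chi(V,V)\leq n^2\chi(\sO_\sS),
\]
where the last step uses \eqref{eq_RR}, $\Delta(V)\geq0$ and
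$\delta(V^\vee\otimes V)\leq n^2D$.
\end{remark}

\section{Stability conditions on \texorpdfstring{$D^b(\sS)$}{the derived category}}
\label{sec_stab}

\subsection{Background on Bridgeland stability}
The heart $\sA\coloneqq\Coh^b(\sS)$ consists of the complexes $E$ with
$H^{-1}(E)\in\sF$, $H^0(E)\in\sT$, and no other cohomology. To prove
Theorem~\ref{thm_main} we must check three properties.
\begin{enumerate}
  \item $Z$ is a \emph{stability function}: every non-zero $E\in\sA$ has
  $Z(E)\in\R_{>0}e^{i\pi\phi(E)}$ with $0<\phi(E)\leq1$. One then calls $E$
  \emph{$Z$-semistable} if no non-zero subobject has larger phase $\phi$.
  \item The \emph{HN property}: every object of $\sA$ has a finite filtration
  whose factors are $Z$-semistable of decreasing phases.
  \item The \emph{support property}: $\norm{\ch_{orb}(E)}/\abs{Z(E)}$ is bounded
  as $E$ runs over the $Z$-semistable objects.
\end{enumerate}
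For the second one we use Bridgeland's criterion.

\begin{proposition}[{\cite[Prop.~2.4]{Bri07}}]\label{prop_chain}
A stability function on an abelian category has the HN property if there is no
infinite chain of subobjects $E_1\supset E_2\supset\cdots$ with strictly
increasing phases, and no infinite chain of quotients
$E_1\twoheadrightarrow E_2\twoheadrightarrow\cdots$ with strictly decreasing
phases.
\end{proposition}

\subsection{Construction of a pre-stability condition}\label{sec_pre}

\begin{lemma}\label{lem_positive}
$Z$ is a stability function on $\sA$. Moreover, $\norm{u(E)}/\abs{Z(E)}$ is
bounded on the non-zero objects of $\sA$ with $I(E)=0$.
\end{lemma}

\begin{proof}
Let $E\in\sA$, $F=H^{-1}(E)$ and $T=H^0(E)$. By the definition of $\sT$ and $\sF$
we have $I(F)\leq0\leq I(T)$, so $I(E)\geq0$. If $I(E)=0$, then $I(F)=0$ and $T$
has finite length. Corollary~\ref{cor_sheaves} and \eqref{eq_points} give
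\[
  -R(E)=R(F)-R(T)\geq\eps\norm{u(F)}+\kappa\,\ell(T),
\]
which is positive if $E\neq0$. Also $\norm{u(E)}\leq\norm{u(F)}+4N\ell(T)$ by
Lemma~\ref{lem_points}(a).
\end{proof}

Call a subset of $\C$ \emph{left-finite} if it meets every half-plane
$\{\re z\leq c\}$ in a finite set. The real part is bounded below on such a set,
so the sum of two left-finite sets is left-finite.

\begin{lemma}\label{lem_finite}
For every $E\in\sA$, the set
$\Sigma(E)\coloneqq\{Z(A)\mid A\subset E\text{ in }\sA\}$ is left-finite.
\end{lemma}

\begin{proof}
Since $\Lambda$ is discrete, a set of classes on which $u$ and $R$ are bounded is
finite. This gives two left-finite sets.

The first is the set $X$ of charges of torsion-free sheaves $F$ in $\sT$ or $\sF$
with $\abs{I(F)}\leq I(E)$. Indeed, by Corollary~\ref{cor_sheaves}, $R(F)$ is
bounded below, and an upper bound on $R(F)$ bounds $u(F)$.

The second is the set $Y(P)$ of charges of subsheaves $P'$ of a fixed torsion
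sheaf $P$. Here $u(P')$ is bounded: apply Lemma~\ref{lem_points}(a) to the largest
finite length subsheaf of $P'$, and Theorem~\ref{thm_elementary} to the pure
quotient, which has $r=0$ and $0\leq I\leq I(P)$. By \eqref{eq_RR}, $\chi+R$ is a
linear function of $u$. Since $\chi(P')\leq h^0(P')\leq h^0(P)$, it follows that
$R(P')$ is bounded below.

We have $\Sigma(E)\subset\Sigma(H^{-1}(E)[1])+\Sigma(H^0(E))$, so there are two
cases to consider. If $E\in\sF[1]$, every quotient $E/A$ is of the form $F[1]$
with $F\in\sF$, and $\Sigma(E)\subset Z(E)+X$. If $E\in\sT$, every subobject $A$
is a sheaf in $\sT$, and the kernel of the sheaf map $A\to E$ is the torsion-free
sheaf $H^{-1}(E/A)$. So the torsion of $A$ embeds in the torsion $P$ of $E$, and
$\Sigma(E)\subset Y(P)+X$.
\end{proof}

\begin{proposition}\label{prop_HN}
$Z$ has the HN property on $\sA$.
\end{proposition}

\begin{proof}
Suppose that there is a chain as in Proposition~\ref{prop_chain}. Then
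$I(E_1)>0$, since otherwise all its terms have phase $1$. Let $A_j=E_j$ for a
chain of subobjects, and $A_j=\ker(E_1\to E_j)$ for a chain of quotients. For
$j\geq2$, $A_j$ is a subobject of $E_1$ with $\phi(A_j)>\phi(E_1)$, so
\[
  R(A_j)\leq\frac{I(A_j)}{I(E_1)}R(E_1)\leq\abs{R(E_1)}.
\]
By Lemma~\ref{lem_finite} the $Z(A_j)$ take finitely many values. Hence so do the
$\phi(E_j)$, a contradiction.
\end{proof}

\subsection{Support property}\label{sec_support}

We first lift the slope filtrations of the two cohomology sheaves of an object to
a filtration of the object itself.

\begin{lemma}\label{lem_filtration}
Suppose that $E\in\sA$ has no non-zero subobject with $I=0$. Then $E$ has a finite
filtration in $\sA$ whose successive factors $E_1,\dots,E_m$, starting from the
subobject $E_1$, are elementary, have $I(E_j)>0$, and satisfy
\[
  \frac{r(E_1)}{I(E_1)}<\dots<\frac{r(E_m)}{I(E_m)} .
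\]
The negative ratios are the numbers $1/(\mu-b)$, where $\mu$ runs over the HN
slopes of $H^{-1}(E)$.
\end{lemma}

\begin{proof}
An object with $r\neq0$ and $I\neq0$ has $r/I=1/(\mu-b)$. If $T'$ has finite
length then $\Hom(T',E)=0$, since the image in $\sA$ of a map $T'\to E$ has $I=0$.

We use induction on the rank of $H^{-1}(E)$. If it is zero, $E$ is a sheaf in
$\sT$ whose torsion is zero or of kind (E2). Take this torsion subsheaf, followed
by the slope HN factors of the quotient.

Otherwise, let $V$ be the first step of the slope HN filtration of $H^{-1}(E)$.
Then $V[1]\subset E$ in $\sA$, so $\mu(V)<b$. The quotient $B=E/V[1]$ has
$H^{-1}(B)=H^{-1}(E)/V$. By Lemma~\ref{lem_finite}, among the subobjects of $B$
with $I=0$ there is one, $T$, for which $R(T)$ is minimal (possibly $T=0$). By
Lemma~\ref{lem_positive}, $E'=B/T$ then has no non-zero subobject with $I=0$. If
$H^{-1}(T)$ were non-zero, it would be a subsheaf of $H^{-1}(B)$ of slope $b$,
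which is impossible. So $T$ is a sheaf of finite length.

The kernel $E_1$ of $E\to E'$ is an extension of $T$ by $V[1]$. Being a subobject
of $E$, it is of kind (E3), and its ratio is $1/(\mu(V)-b)$. The exact sequence
\[
  0\to H^{-1}(E)/V\to H^{-1}(E')\to T
\]
shows that $H^{-1}(E')$ has the same rank and HN slopes as $H^{-1}(E)/V$. These
slopes are smaller than $\mu(V)$, so the inductive hypothesis for $E'$ finishes
the proof.
\end{proof}

\begin{thm}\label{thm_Q}
If $E\in\sA$ is $Z$-semistable and $I(E)>0$, then $Q(E)\geq0$.
\end{thm}

\begin{proof}
A non-zero subobject with $I=0$ would destabilize $E$, so
Lemma~\ref{lem_filtration} applies. Write $r,R,I,u$ for the invariants of $E$, and
$r_j,R_j,I_j,u_j$ for those of $E_j$. Set
\[
  x_j\coloneqq\frac{r_j}{I_j},\qquad
  P_k\coloneqq\sum_{j\leq k}\Big(R_j-\frac RI\,I_j\Big).
\]
The $k$-th step of the filtration has phase at most $\phi(E)$, which says that
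$P_k\geq0$. Also $P_m=0$, and the $x_j$ increase. Summation by parts gives
\[
  \sum_j\frac{r_jR_j}{I_j}-\frac{rR}I
  =\sum_jx_j\Big(R_j-\frac RI\,I_j\Big)
  =\sum_{k<m}(x_k-x_{k+1})P_k\leq0 .
\]
By the Cauchy--Schwarz inequality, $\norm u^2/I\leq\sum_j\norm{u_j}^2/I_j$. Since
$I=\sum_jI_j$, we obtain
\[
  \frac{Q(E)}I=\frac{rR}I+CI-\eps\frac{\norm u^2}I
  \ \geq\ \sum_j\frac{Q(E_j)}{I_j},
\]
and the right-hand side is non-negative by Theorem~\ref{thm_elementary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma~\ref{lem_positive} and Proposition~\ref{prop_HN}, only the support
property is left. As $\ch_{orb}$ is a linear function of $(u,R)$, it suffices to
bound $y=\norm{u(E)}/\abs{Z(E)}$ for $Z$-semistable $E$. If $I(E)=0$, this is part
of Lemma~\ref{lem_positive}. If $I(E)>0$, Theorem~\ref{thm_Q} and
$\abs r\leq\norm u$ give $\eps y^2\leq y+C$.
\end{proof}

\section{Comparison with the hypotheses of Lim and Rota}\label{sec_comparison}

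This section is not used in the proof of Theorem~\ref{thm_main}. We compute $\tau$
and deduce Theorem~\ref{thm_comparison}. The coefficients $T_i$ are also computed
in \cite{LR2}.

\begin{lemma}\label{lem_tau}
The difference $D-\tau$ takes the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
  \text{type}&A_{N-1}&D_n&E_6&E_7&E_8\\\hline
  \abs G&N&4(n-2)&24&48&120\\
  D-\tau&\lfloor N^2/4\rfloor/(2N)&n/8&2/3&3/4&191/240
\end{array}
\]
Except in type $E_8$, the minimum defining $\tau$ is attained at a one-dimensional
representation.
\end{lemma}

\begin{proof}
Put $s_i=N(d_iD-T_i)$, so that $s_0=0$ and $D-\tau=\frac1N\max_is_i/d_i$. The
McKay graph of $G$ is the affine Dynkin diagram, and
$\Tr(g)\rho_i(g)=\sum_{j\sim i}\rho_j(g)$, where $j$ runs over the neighbors of
$i$ with multiplicity. For $i\neq0$, \eqref{eq_delta} gives
$2T_i-\sum_{j\sim i}T_j=\frac1N\sum_{g\neq1}\rho_i(g)=-d_i/N$. Hence
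\[
  2s_i-\sum_{j\sim i}s_j=d_i\qquad(i\neq0).
\]
The Cartan matrix is invertible, so the following solutions can be verified by
substitution. In type $A_{N-1}$, $s_i=i(N-i)/2$. In type $D_{m+2}$, the
two-dimensional nodes have $s=2m(k+1)-k^2$ for $k=1,\dots,m-1$, and the
non-trivial one-dimensional nodes have $s=2m$, $m(m+2)/2$, $m(m+2)/2$. In type $E$
the pairs $(d_i,s_i)$ are listed below, first from the neighbor of $\rho_0$ to the
branch node, and then outwards along the other two arms:
\begin{align*}
  E_6&:\ (2,23),(3,44);\quad(2,31),(1,16);\quad(2,31),(1,16),\\
  E_7&:\ (2,47),(3,92),(4,134);\quad(3,104),(2,71),(1,36);\quad(2,68),\\
  E_8&:\ (2,119),(3,236),(4,350),(5,460),(6,565);\quad(4,380),(2,191);\quad(3,284).
\end{align*}
Taking the largest $s_i/d_i$ in each case gives the lemma.
\end{proof}

The next result shows that, except possibly in type $E_8$, the number $\tau$ in
\eqref{eq_hyp} cannot be replaced by a larger constant depending only on $G$.

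\begin{proposition}\label{prop_sharp}
Suppose that $G$ is not of type $E_8$, and fix $\gamma$. There are a surface $S$
whose only singularity has group $G$, an ample divisor $H$, and numbers $w$ with
$\abs{\im w}$ arbitrarily large and
\[
  \re w=\frac{(\im w)^2}{2H^2}-\gamma\tau ,
\]
such that $Z_{w,\gamma}$ vanishes on a non-zero object of $\Coh^{-\im w}(\sS)$.
\end{proposition}

\begin{proof}
Let $G$ act on $\mathbb P^2\supset\C^2$, and obtain $S$ from $\mathbb P^2/G$ by
resolving the singular points at infinity. Then $[\C^2/G]$ is open in $\sS$. By
Lemma~\ref{lem_tau} there is a one-dimensional $\rho_i$ with $T_i=\tau$. As $\sS$
is smooth, the line bundle $\sO\otimes\rho_i$ on $[\C^2/G]$ extends to a line
bundle $L$ on $\sS$. After twisting by a sufficiently ample line bundle from $S$,
we may assume that $L^{\otimes N}$ is the pullback of an ample divisor $H$.

Let $k\equiv1\pmod N$ and $\im w=-kH^2/N$. The line bundle $L^{\otimes k}$ has
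slope $-\im w$, so $L^{\otimes k}[1]\in\Coh^{-\im w}(\sS)$. Moreover
\[
  \ch_2(L^{\otimes k})=\frac{k^2H^2}{2N^2}=\frac{(\im w)^2}{2H^2},\qquad
  \delta(L^{\otimes k})=\tau .
\]
With $\re w$ as in the statement, $Z_{w,\gamma}(L^{\otimes k}[1])=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comparison}]
By Lemma~\ref{lem_tau}, the inequality $\tau\geq D-\frac{N-1}N$ holds exactly in
the types listed in (a). This proves (a).

In the other types $M\geq7$ and $N\geq8$. We have
$D=\frac1{12}(M+1-\frac1N)$ by \cite{CT}, so
\[
  2D\geq\tfrac{21}{16}>\big(\tfrac87\big)^2>(1+\gamma)^2 .
\]
Also $\abs{T_i}\leq d_iD$ by \eqref{eq_delta}, so $\tau\geq-D$. Therefore
$(2+\gamma)D-(1+\gamma)^2>\gamma D\geq-\gamma\tau$, which proves (b).

For (c), take $S$, $H$ and $w$ from Proposition~\ref{prop_sharp}. The first
inequality in (ii) holds because $\tau<D-\frac{N-1}N$. The second inequality in
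(ii), and condition (i), hold once $\abs{\im w}$ is large.
\end{proof}

\begin{example}
In type $A_7$ we have $D=\frac{21}{32}$. A line bundle whose fiber at $p$ is the
character of order two has $\delta=-\frac{11}{32}$, whereas
$D-\frac{N-1}N=-\frac7{32}$. So the bound
$\delta(F)\geq\rk(F)(D-\frac{N-1}N)$ of \cite[Lemma~4.8]{LR} fails for it, which
is why (ii) does not make $Z_{w,\gamma}$ a stability function. In our argument
that bound is replaced by \eqref{eq_bundle} and \eqref{eq_points}.
\end{example}

\end{document}
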